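\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp convergence rates for Laplacian spectra from random samples}
\author{Claude}
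\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The point integral method and the graph Laplacians approximate the spectrum of a weighted Laplace--Beltrami operator from $n$ random points on a $k$-dimensional manifold. Let $\sqrt t$ be the bandwidth and $N=nt^{k/2}$. For a $C^1$ density and all $N\ge C\log n$, we prove that the eigenvalue error is of order $\beta+N^{-1}+n^{-1/2}$, where $\beta=\sqrt t$ if the manifold has a boundary and $\beta=t$ otherwise. The best earlier bound on the sampling error was $N^{-1/2}$. The eigenfunction error is of order $\sqrt t+N^{-1/2}$ in $H^1$, and also in every $W^{1,q}$ with $q<\infty$. None of these terms can be improved, and the range of $N$ is optimal up to the constant. We further obtain an asymptotic expansion of the eigenvalues and a central limit theorem, both in this whole range and for any multiplicity.
\end{abstract}

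\section{Introduction}

The low eigenvalues and eigenfunctions of the Laplace--Beltrami operator underlie many methods for dimension reduction and clustering \cite{BN03}. In these applications the manifold is seen only through a sample, and the operator has to be replaced by a matrix.

Let $X=\{x_1,\dots,x_n\}$ be drawn independently from a density $p$ on a $k$-dimensional manifold $\M\subset\R^d$. Given a kernel $R$, let $\bar R(r)=\int_r^\infty R(s)\dd s$ and
\[
R_t(x,y)=t^{-k/2}R\Big(\frac{|x-y|^2}{4t}\Big),\qquad \eta(\bv)=R\Big(\frac{|\bv|^2}{4}\Big),\quad \bv\in\R^k .
\]
Define $\bar R_t$ and $\bar\eta$ from $\bar R$ in the same way. We multiply $R$ by a constant so that $\int\bar\eta=1$. The subject of this paper is the eigenvalue problem
\begin{equation}\label{eq:dis}
\frac1{nt}\sum_{j=1}^nR_t(x_i,x_j)(u_i-u_j)=\lambda\times
\begin{cases}
\frac1n\sum_j\bar R_t(x_i,x_j)u_j&\text{(PIM)},\\[2pt]
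\frac1{n\int\eta}\sum_jR_t(x_i,x_j)u_i&\text{(RW)},\\[2pt]
u_i&\text{(UN)}.
\end{cases}
\end{equation}
The first case is the point integral method \cite{LSS,Shi}. The others are the random walk and the unnormalized graph Laplacians. We treat the three together. The limit problem is
\begin{equation}\label{eq:cont}
-p^{-\tau}\dv(p^2\nabla u)=\lambda u\ \text{ in }\M,\qquad \p_\bn u=0\ \text{ on }\p\M,
\end{equation}
where $\bn$ is the outer normal, $\tau=2$ for (PIM) and (RW), and $\tau=1$ for (UN). The number of neighbors of a sample point is of order
\[
N=nt^{k/2}.
\]

Spectral convergence goes back to Belkin and Niyogi \cite{BN07}. For (PIM), with a boundary allowed and $p\in C^1$, Shi \cite{Shi} bounded the eigenvalue error by
\begin{equation}\label{eq:shi}
C\Big(t^{1/2}+\frac{\log n+|\log t|+1}{t^{k+3}\sqrt n}\Big),
\end{equation}
and the $H^1$ error of the eigenfunctions by the same expression with $k+2$ in place of $k+3$; see also \cite{TS}. Up to logarithms, which we omit in this discussion, \eqref{eq:shi} gives the rate $n^{-1/(4k+14)}$. For a Gaussian graph Laplacian on a manifold with boundary, Peoples and Harlim \cite{PH} obtained $n^{-1/(2k+6)}$.

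On closed manifolds the eigenvalue rate for graph Laplacians was improved to $n^{-1/(2k)}$ in \cite{GGHS}, to $n^{-1/(k+4)}$ in \cite{CG}, and to $n^{-2/(k+4)}$ in \cite{CW,GLV}. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} proved the last rate for eigenpairs in $H^1$ when $p\in C^{2,\al}$, together with a minimax lower bound of the same order for $C^2$ densities. Divol \cite{Divol} bounded the sampling error of eigenvalues, and of eigenvectors in the discrete energy norm, by $N^{-1/2}$. His result needs only $N\ge C\log n$ and holds on very general spaces, for a differently normalized kernel. Uniform convergence of eigenvectors is proved in \cite{CGL} when $Nt^2$ is large. Armstrong and Venkatraman \cite{AV} treat Poisson clouds in Euclidean domains with $N$ fixed, where the limit operator has a homogenized coefficient.

Fluctuations were studied by Li, Garc\'ia Trillos, Li and Suchan \cite{LGLS}. They proved a central limit theorem for simple eigenvalues of (UN) on closed manifolds when $Nt^2\gg\log^2n$. They left open the cases of smaller $t$ and of multiple eigenvalues, and asked whether one can center at the limit eigenvalue. Bae and Polonik \cite{BP} treat the sum over a cluster of eigenvalues, for a Gaussian kernel and uniform density, again with $Nt^2$ large.

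Our purpose is to find the true size of the error. For eigenvalues the sampling error turns out to be $N^{-1}+n^{-1/2}$. The term $N^{-1}$ is a negative bias whose coefficient we compute. We first introduce the operators used in the statements.

\subsection{Solution operators}

Let $\mu=p\dd x$ and $\mu_n=\frac1n\sum_i\delta_{x_i}$. Put $\zeta=\bar\eta$ for (PIM), $\zeta=\eta/\int\eta$ for (RW), and $\zeta=0$ for (UN). Let $\zeta_t(x,y)=t^{-k/2}\zeta(\bv)$ with $|\bv|=|x-y|/\sqrt t$. Define
\[
L_tu(x)=\frac1t\int R_t(x,y)(u(x)-u(y))\dd\mu(y),\qquad \deg_t(x)=\int R_t(x,y)\dd\mu(y),
\]
and, in the three cases respectively,
\[
M_tu(x)=\int\zeta_t(x,y)u(y)\dd\mu(y),\qquad u(x)\int\zeta_t(x,y)\dd\mu(y),\qquad u(x).
\]
Replacing $\mu$ by $\mu_n$ defines $L_{t,n}$, $\deg_{t,n}$ and $M_{t,n}$. Then \eqref{eq:dis} reads $L_{t,n}u=\lambda M_{t,n}u$ on $X$. We use the symmetric bilinear forms
\begin{align*}
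a(u,v)&=\int\nabla u\cdot\nabla v\,p^2\dd x,& a_t(u,v)&=\int vL_tu\dd\mu,& a_n(u,v)&=\int vL_{t,n}u\dd\mu_n,\\
m(u,v)&=\int uv\,p^\tau\dd x,& m_t(u,v)&=\int vM_tu\dd\mu,& m_n(u,v)&=\int vM_{t,n}u\dd\mu_n .
\end{align*}
Functions on $\M$ are restricted to $X$ when necessary. We need three operators.
\begin{itemize}
\item $T:L^2(\M)\to H^2(\M)$ is defined by $(a+m)(Tf,\cdot)=m(f,\cdot)$. Its eigenvalues are $1/(1+\lambda_j)$, where $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of \eqref{eq:cont}.
\item $T_{t,n}:\R^X\to\R^X$ is defined by $(a_n+m_n)(T_{t,n}f,\cdot)=m_n(f,\cdot)$. For (PIM) the form $m_n$ may be indefinite, but we show that $a_n+m_n$ is a scalar product with high probability. The positive eigenvalues of $T_{t,n}$ are then $1/(1+\lambda_j^{t,n})$, where $0=\lambda_0^{t,n}\le\lambda_1^{t,n}\le\cdots$ are the nonnegative eigenvalues of \eqref{eq:dis}.
\item $\I u(x)=\deg_{t,n}(x)^{-1}\int R_t(x,y)u(y)\dd\mu_n(y)$ turns a vector into a function on $\M$.
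\end{itemize}

\subsection{Main results}

\begin{assumption}\label{ass}
\begin{itemize}
\item[]
\item $\M$ is a compact connected $C^\infty$ submanifold of $\R^d$ of dimension $k\ge1$. Its boundary is smooth and may be empty.
\item $p\in C^1(\M)$ and $\min p>0$.
\item $R\ge0$, the function $s\mapsto R(s^2)$ is Lipschitz, $R=0$ on $[1,\infty)$, and $R\ge\delta_0>0$ on $[0,1/4]$.
\end{itemize}
\end{assumption}

These are the hypotheses of \cite{Shi}, where connectedness is implicit, with weaker conditions on $R$. They are in force throughout.

Fix an eigenvalue $\lambda>0$ of \eqref{eq:cont}. Let $E$ be its eigenspace and $J=\{j:\lambda_j=\lambda\}$. Let $P$ be the spectral projection of $T_{t,n}$ belonging to $\{\lambda_j^{t,n}:j\in J\}$. Put
\[
\beta=\sqrt t\ \text{ if }\p\M\ne\emptyset,\qquad \beta=t\ \text{ if }\p\M=\emptyset .
\]

\begin{theorem}\label{thm:main}
Let $2\le q<\infty$. There are $C_0,C,t_0>0$, depending only on $\M,p,R,\lambda,q$, with the following property. If $n\ge2$, $t\le t_0$ and $N\ge C_0\log n$, then with probability at least $1-1/n$,
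\begin{align}
|\lambda_j^{t,n}-\lambda|&\le C\Big(\beta+\frac1{nt^{k/2}}+\sqrt{\frac{\log n}{n}}\Big),&& j\in J,\label{eq:val}\\
\|\phi-\I P\phi\|_{W^{1,q}(\M)}&\le C\Big(\sqrt t+\frac1{\sqrt{nt^{k/2}}}\Big),&&\phi\in E,\ m(\phi,\phi)=1.\label{eq:vec}
\end{align}
If $\p\M=\emptyset$ and $p\in C^2$, the term $\sqrt t$ in \eqref{eq:vec} can be replaced by $t$.
\end{theorem}

In \cite{Shi} an eigenvector $u$ is extended by $\I u+\lambda_j^{t,n}tM_{t,n}u/\deg_{t,n}$. The added term is $O(\sqrt t)$ in $W^{1,q}$, so \eqref{eq:vec} holds for that extension too. Taking $q>k$ gives the same rate in the uniform norm.

Balancing the terms gives the following rates. For the eigenvalues, $\sqrt{\log n/n}$ is to be added; it matters only when $k\le2$.
\begin{center}
\begin{tabular}{lcc}
&eigenvalues&eigenfunctions in $W^{1,q}$\\ \hline
boundary, $p\in C^1$&$n^{-1/(k+1)}$&$n^{-1/(k+2)}$\\
no boundary, $p\in C^1$&$n^{-2/(k+2)}$&$n^{-1/(k+2)}$\\
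no boundary, $p\in C^2$&$n^{-2/(k+2)}$&$n^{-2/(k+4)}$
\end{tabular}
\end{center}
The last entry has the order of the minimax lower bound of \cite{GLV}. It is reached here with no logarithm and no H\"older condition.

The second theorem identifies the three terms of \eqref{eq:val}. Let $\hat\eta(\omega)=\int\eta(\bv)e^{-i\omega\cdot\bv}\dd\bv$ and
\[
\kappa=\frac1{k(2\pi)^k}\int_{\R^k}\frac{|\nabla\hat\eta(\omega)|^2}{\hat\eta(0)-\hat\eta(\omega)}\dd\omega\in(0,\infty),\qquad
\sigma(\zeta)=\int_{\R^k}\max(v_1,0)\,\zeta(\bv)\dd\bv .
\]
We identify quadratic forms on $E$ with symmetric matrices through an $m$-orthonormal basis. Define
\begin{align*}
\mathsf A(\phi,\phi)&=\int_{\p\M}\big(\sigma(\zeta)\lambda\phi^2-\sigma(\bar\eta)|\nabla\phi|^2\big)p^2&&\text{if }\p\M\neq\emptyset,\\
\mathsf A(\phi,\phi)&=\lim_{t\to0}t^{-1}(a_t-\lambda m_t)(\phi,\phi)&&\text{if }\p\M=\emptyset,\\
\mathsf B(\phi,\phi)&=\int_\M\big(\kappa|\nabla\phi|^2+\zeta(0)\lambda\phi^2\big)p\dd x,\\
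\mathsf Z_n(\phi,\phi)&=\sqrt n\int F\dd(\mu_n-\mu),&&F=2p|\nabla\phi|^2-\tau\lambda p^{\tau-1}\phi^2 .
\end{align*}
The limit in the second line exists by Theorem \ref{thm:cons} below. By the classical central limit theorem, $\mathsf Z_n$ converges in law to a centered Gaussian matrix.

\begin{theorem}\label{thm:exp}
There is $C_0$ such that the following holds as $n\to\infty$, $t=t_n\to0$ and $N\ge C_0\log n$. There are deterministic symmetric matrices
\[
\mathsf D_n=\beta\,\mathsf A-\frac1N\,\mathsf B+o\Big(\beta+\frac1N\Big)
\]
such that the numbers $\lambda_j^{t,n}-\lambda$, $j\in J$, differ by $o_P(n^{-1/2})$ from the ordered eigenvalues of $\mathsf D_n+n^{-1/2}\mathsf Z_n$. In particular, if $\lambda=\lambda_j$ is simple, then $\sqrt n(\lambda_j^{t,n}-\lambda-\mathsf D_n)$ converges in law to $\mathcal N(0,\operatorname{Var}_\mu F)$.
\end{theorem}

The matrix $\mathsf B$ is always positive definite. The variance of $F$ is always positive, since $\int F\dd\mu=(2-\tau)\lambda\ge0$ while $F<0$ at a maximum of $|\phi|$. So the terms $N^{-1}$ and $n^{-1/2}$ are present for every manifold, density and kernel.

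The theorem also answers the centering question of \cite{LGLS}. Let $\M$ be closed, $\lambda$ simple, and $t=o(n^{-1/2})$, which is the range proposed there for $k\le3$. If $k=1$ and $nt\to\infty$, then $\sqrt n(\lambda_j^{t,n}-\lambda)$ is asymptotically centered normal. If $k\ge2$, it tends to $-\infty$ in probability.

The remaining parts of Theorem \ref{thm:main} are sharp as well.

\begin{proposition}\label{prop:sharp}
There is $c>0$ such that the following hold. In (b) and (c) we assume the regime of Theorem \ref{thm:exp}. The conclusions of (b)--(d) hold with probability tending to one.
\begin{itemize}
\item[(a)] For (PIM), constant $p$ and $\lambda=\lambda_1$, the matrix $\mathsf A$ is positive definite when $\M=[0,1]$ and when $\M$ is the unit sphere.
\item[(b)] If $Nt\to0$, $\phi\in E$ and $m(\phi,\phi)=1$, then $\|\phi-\I P\phi\|_{H^1}\ge cN^{-1/2}$.
\item[(c)] If $Nt\to\infty$, then $\|\phi-\I P\phi\|_{L^2}\ge c\sqrt t$ in the example $\M=[0,1]$ of (a).
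\item[(d)] If $N\le c\log n$, then $0$ is an eigenvalue of \eqref{eq:dis} of multiplicity at least $n^{1/3}$.
\end{itemize}
\end{proposition}

Theorem \ref{thm:main} is proved in Sections \ref{sec:main} and \ref{sec:stab}. Theorem \ref{thm:exp} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:exp}. Section \ref{sec:concl} has concluding remarks, and the appendices contain the deterministic estimates.

\section{Proof of the main theorem (Theorem \ref{thm:main})}\label{sec:main}

The proof has three parts. The first is a stability estimate for the discrete problem in a $W^{1,q}$ norm, uniform in $t$ and $n$. The second bounds, in the dual norm, the residual left by a true eigenfunction in the discrete equation. For $q=2$ this use of a dual norm comes from \cite{GLV,Divol}. The third is a perturbation formula in which the residual enters the eigenvalue only through its square. The principle is classical \cite{Kato}, and it is what replaces $N^{-1/2}$ by $N^{-1}$.

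We use the following notation.
\begin{itemize}
\item $\e=\sqrt t$, so that $N=n\e^k$. We always take $t$ small and $N\ge1$. The constants $c,C>0$ do not depend on $t$, $n$ or the sample.
\item $q'=q/(q-1)$, $\|\cdot\|_q$ is the norm of $L^q(\mu)$, and $B(x,r)=\{y\in\M:|x-y|\le r\}$.
\item $\phi$ is an element of $E$ with $m(\phi,\phi)=1$. Estimates for quantities linear or quadratic in $\phi$ need only be checked for finitely many $\phi$.
\item $Q_t=a_t-\lambda m_t$, $Q_n^z=a_n-zm_n$ and $Q_n=Q_n^\lambda$. All forms are extended bilinearly to complex functions.
\item $\gamma$ is half the distance from $\lambda$ to the other eigenvalues of \eqref{eq:cont}. We put $\Gamma=\{z\in\mathbb C:|z-\lambda|=\gamma\}$, and $\av$ is the mean over $z\in\Gamma$.
\item A measure $\nu$ is \emph{regular} if $c\e^k\le\nu(B(x,\e/20))\le C\e^k$ for all $x\in\M$. We write $\|u\|_{q,\nu}$ for the norm of $L^q(\nu)$, and
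\[
[u]_{q,\nu}^q=\e^{-k-q}\iint_{|x-y|\le\e}|u(x)-u(y)|^q\dd\nu\dd\nu,\qquad \|u\|_{1,q,\nu}=\|u\|_{q,\nu}+[u]_{q,\nu}.
\]
The subscript $n$ stands for $\mu_n$. For a functional $\ell$ on vectors, $\|\ell\|_{-1,q}=\sup\{|\ell(v)|:\|v\|_{1,q',n}\le1\}$.
\item $\{y_\al\}$ is a maximal $\e/20$-separated subset of $\M$, and $B_\al=B(y_\al,\e/10)$. The functions $\theta_\al$ form a smooth partition of unity subordinate to $\{B_\al\}$, with $|\nabla\theta_\al|\le C/\e$. We write $\al\sim\al'$ if $|y_\al-y_{\al'}|\le4\e$. For $\bc=(c_\al)$,
\[
\tn{\bc}_q^q=\e^k\sum_\al|c_\al|^q+\e^{k-q}\sum_{\al\sim\al'}|c_\al-c_{\al'}|^q .
\]
\item $S_\nu u=\sum_\al u_\al\theta_\al$, where $u_\al$ is the $\nu$-mean of $u$ on $B_\al$.
\item For $\delta\le1/40$, partition $\M$ into the Voronoi cells $V$ of a maximal $\delta\e/2$-separated set. $\G_\delta$ is the event that $|\mu_n(V)-\mu(V)|\le\delta\mu(V)$ for every cell.
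\end{itemize}
The cells have diameter at most $\delta\e$ and measure at least $c(\delta\e)^k$. Hence $\mu_n$ is regular on $\G_\delta$, with constants independent of $\delta$. By Chernoff's bound,
\begin{equation}\label{eq:chernoff}
\mathbb P(\G_\delta^c)\le C(\delta\e)^{-k}e^{-c\delta^{k+2}N}\le C_\delta n^{-3}\qquad\text{if }N\ge C_0(\delta)\log n .
\end{equation}

We also use the classical $L^r$ theory of the Neumann problem \cite{ADN}. Let $1<r<\infty$, and let $\hat a$ be $a+\langle\cdot,\cdot\rangle_\mu$ or $a+m$. For $f\in L^r$, the problem $\hat a(\psi,\cdot)=\langle f,\cdot\rangle_\mu$ has a unique solution, which satisfies $\p_\bn\psi=0$ and $\|\psi\|_{W^{2,r}}\le C\|f\|_r$. By duality and interpolation, $\hat a$ defines an isomorphism $W^{1,r}\to(W^{1,r'})^*$. In particular $\phi\in W^{2,r}$ for every $r<\infty$, so $\phi\in C^1(\M)$. If $\M$ is closed and $p\in C^2$, then $\phi\in W^{3,r}$.

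\subsection{Consistency and stability}

The first lemma collects elementary facts. It is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:basic}
Let $\nu,\nu'$ be regular and $1\le q<\infty$.
\begin{itemize}
\item[(a)] Replacing $|x-y|\le\e$ by $|x-y|\le s\e$, with $\frac12\le s\le3$, changes $[u]_{q,\nu}$ by a bounded factor. Hence $a_t(u,u)\ge c[u]_{2,\mu}^2$ for real $u$, and $|a_t(u,v)|\le C[u]_{q,\mu}[v]_{q',\mu}$ for $q>1$. The same holds for $a_n$ if $\mu_n$ is regular.
\item[(b)] If $w=\sum c_\al\theta_\al$, then $\|w\|_{W^{1,q}}+\e^{k/q}\|\nabla w\|_\infty\le C\tn{\bc}_q$. Moreover $\tn{(u_\al)}_q\le C\|u\|_{1,q,\nu}$, and
\begin{equation}\label{eq:S}
\|u-S_\nu u\|_{q,\nu}^q+\e^{-k}\iint_{|x-y|\le2\e}|S_\nu u(x)-u(y)|^q\dd\nu'(x)\dd\nu(y)\le C\e^q[u]_{q,\nu}^q .
\end{equation}
\item[(c)] If $\mu_n$ is regular, then $\|\I u\|_{W^{1,q}}\le C\|u\|_{1,q,n}$ and $\|u\|_{2,n}\le C\|\I u\|_2+C\e[u]_{2,n}$.
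\item[(d)] $[w]_{q,\mu}\le C\|\nabla w\|_q$. The remainder $\mathcal R_\psi(x,y)=\psi(x)-\psi(y)-(x-y)\cdot\nabla\psi(y)$ satisfies
\[
\e^{-k}\iint_{|x-y|\le2\e}|\mathcal R_\psi|^q\dd x\dd y\le C\e^{2q}\|\psi\|_{W^{2,q}}^q .
\]
\end{itemize}
\end{lemma}

The deterministic part of the residual is measured by
\[
b_q(t)=t+\sup_\phi\Big(\e\|L_t\phi-\lambda M_t\phi\|_{6q}+\sup_{\|w\|_{W^{1,q'}}\le1}|Q_t(\phi,w)|\Big).
\]

\begin{theorem}\label{thm:cons}
Let $1<r<\infty$ and $2\le q<\infty$.
\begin{itemize}
\item[(a)] If $\psi\in W^{2,r}$ and $\p_\bn\psi=0$, then
\[
\|L_t\psi\|_r+\e\|\nabla L_t\psi\|_r\le C\|\psi\|_{W^{2,r}},\qquad |(a_t-a)(\psi,w)|\le C\e\|\psi\|_{W^{2,r}}\|w\|_{W^{1,r'}} .
\]
Also $\|M_tw-p^{\tau-1}w\|_2\le C\sqrt\e\,\|w\|_{H^1}$.
\item[(b)] $b_q(t)=O(\sqrt t)$. If $\M$ is closed, then $b_q(t)=o(\sqrt t)$. If in addition $p\in C^2$, then $b_q(t)=O(t)$ and $\|\nabla L_t\phi\|_q+\|\nabla\deg_t\|_\infty\le C$.
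\item[(c)] $\beta^{-1}Q_t(\phi,\phi)\to\mathsf A(\phi,\phi)$. If $\p\M\neq\emptyset$, then $\e^{-1}Q_t(\phi,\psi)\to\mathsf A(\phi,\psi)$ for every eigenfunction $\psi$ of \eqref{eq:cont}, where $\mathsf A(\phi,\psi)$ is the polarized boundary integral.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:B}. In all cases $b_q(t)^2=o(\beta)$. We put
\begin{equation}\label{eq:rho}
\rho=b_q(t)+N^{-1/2},\qquad\text{so that}\qquad\rho^2\le C(\beta+N^{-1}).
\end{equation}

\begin{theorem}\label{thm:stab}
Let $2\le q<\infty$. There are $\delta,t_0>0$ such that the following hold on $\G_\delta$ for $t\le t_0$.
\begin{itemize}
\item[(a)] For real $u$, $m_n(u,u)\ge c\|u\|_{2,n}^2-Ct[u]_{2,n}^2$, and $(a_n+m_n)(u,u)$ is comparable to $\|u\|_{1,2,n}^2$.
\item[(b)] $|\lambda_j^{t,n}-\lambda_j|\le\gamma/2$ for $j\le\max J+1$.
\item[(c)] $\|u\|_{1,r,n}\le C\|Q_n^z(u,\cdot)\|_{-1,r}$ for $r\in\{2,q\}$, $z\in\Gamma$ and $u\in\mathbb C^X$.
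\end{itemize}
\end{theorem}

We postpone the proof to Section \ref{sec:stab}. Outside that section, $\delta$ has the value given by this theorem and $N\ge C_0(\delta)\log n$.

\subsection{Moment bounds}

Let $\xi=\mu_n-\mu$. A \emph{local term of order $l$ at $x$} is a random variable
\[
\e^{-kl}\int h\dd\xi^{\otimes l},\qquad h\text{ deterministic},\quad|h|\le C,\quad\operatorname{supp}h\subset B(x,C\e)^l .
\]
We write $\cO_l$ for a sum of boundedly many local terms at one point, whose orders are bounded and at least $l$. At a given point, $\cO_l\cO_{l'}=\cO_{l+l'}$. Suppose that $Y(x)=\cO_l$ at each $x$, with kernels measurable in $x$. Inserting $\sum\theta_\al=1$ gives
\begin{equation}\label{eq:sum}
\int Y\dd\mu=\e^k\sum_\al\cO_l,\qquad\int Y\dd\xi=\e^k\sum_\al\cO_{l+1},\qquad\int Y\dd\mu_n=\e^k\sum_\al\cO_l ,
\end{equation}
where the term with index $\al$ is located at $y_\al$.

\begin{lemma}\label{lem:mom}
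\begin{itemize}
\item[]
\item[(a)] If $Y=\cO_l$, then $(\E|Y|^r)^{1/r}\le C_rN^{-l/2}$ for $1\le r<\infty$.
\item[(b)] If $Y_\al=\cO_l$ at $y_\al$ and $l\ge1$, then $|\e^k\sum_\al Y_\al|\le C(t+N^{-1/2})^l$ with probability at least $1-Cn^{-3}$.
\item[(c)] If $h$ is symmetric and $|h(x,y)|\le C\e^{-k}1_{|x-y|\le C\e}$, then
\[
\iint h\dd\xi\dd\xi=\frac1n\int h(x,x)\dd\mu+O_P\big((nN)^{-1/2}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Even powers of local terms are local terms. So it suffices to show $|\E Y|\le CN^{-l/2}$ for one term of order $l$. Expand $\xi^{\otimes l}$ using $\xi=\frac1n\sum_i(\delta_{x_i}-\mu)$. A product in which some index occurs exactly once has mean zero. Any other product has $j\le l/2$ distinct indices, and its mean is $O(\e^{kj})$. There are at most $Cn^j$ such products. Hence $|\E Y|\le CN^{-l}\sum_{j\le l/2}N^j$.

(b) If $\e\ge n^{-1/(2k+8)}$, then $N^{-1/2}\le tn^{-1/4}$. The claim then follows from (a) with $r=12$ and Markov's inequality.

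Otherwise, replace $n\mu_n$ by a Poisson process of intensity $n\mu$. This is a sum of $n$ independent Poisson processes of intensity $\mu$, and the proof of (a) applies with these in place of the $\delta_{x_i}$. The $Y_\al$ now split into boundedly many families of independent variables. By the Marcinkiewicz--Zygmund inequality, $\e^k\sum_\al(Y_\al-\E Y_\al)$ has $L^r$ norm at most $C_r\e^{k/2}N^{-l/2}$. For large $r$ it therefore exceeds $N^{-l/2}$ with probability at most $Cn^{-4}$. Conditioning on having exactly $n$ points recovers the sample, and multiplies this probability by at most $C\sqrt n$.

(c) The integral equals $n^{-2}\sum_{i,j}h_0(x_i,x_j)$, where $h_0$ is $h$ centered in each variable. We have $|h-h_0|\le C$. The off-diagonal part has mean zero and variance at most $Cn^{-2}\e^{-k}=C/(nN)$. The diagonal part has mean $\frac1n\int h(x,x)\dd\mu+O(1/n)$ and variance at most $C/(nN^2)$.
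\end{proof}

\subsection{Estimate of the residual}

It is enough to prove Theorem \ref{thm:main} when $q$ is an even integer, which we now assume.

\begin{proposition}\label{prop:res}
There is an event $\G\subset\G_\delta$, invariant under permutations of the sample, with $\mathbb P(\G^c)\le Cn^{-3}$, on which
\begin{align}
\|Q_n(\phi,\cdot)\|_{-1,q}&\le C\rho,\label{eq:res1}\\
\|\I\phi-\phi\|_{W^{1,q}}&\le C(\sqrt t+N^{-1/2}),\label{eq:res2}\\
|Q_n(\phi,\phi)|&\le C\big(\beta+N^{-1}+\sqrt{\log n/n}\big).\label{eq:res3}
\end{align}
If $\M$ is closed and $p\in C^2$, then $\sqrt t$ can be replaced by $t$ in \eqref{eq:res2}.
\end{proposition}

\begin{proof}
We take for $\G$ the intersection of $\G_\delta$ with the finitely many events used below. Each fails with probability $O(n^{-3})$.

Let $r_t=(L_t-\lambda M_t)\phi$ and $r_n=(L_{t,n}-\lambda M_{t,n})\phi$. Given a vector $v$, write $w=S_nv=\sum c_\al\theta_\al$. Then
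\begin{equation}\label{eq:split}
Q_n(\phi,v)=\int r_n(v-w)\dd\mu_n+Q_t(\phi,w)+(Q_n-Q_t)(\phi,w).
\end{equation}
By \eqref{eq:S}, the first term is at most $C\e\|r_n\|_{q,n}[v]_{q',n}$. Since $\phi$ is Lipschitz, $\e(r_n-r_t)(x)=\cO_1$. Applying \eqref{eq:sum} and Lemma \ref{lem:mom}(b) to its $q$th power gives $\e\|r_n-r_t\|_{q,n}\le C\rho$. The sixth-moment bound for the mean of the independent variables $|r_t(x_i)|^q$ gives $\|r_t\|_{q,n}\le2\|r_t\|_{6q}$, outside an event of probability $O(n^{-3})$. Thus $\e\|r_n\|_{q,n}\le C\rho$.

The second term is at most $Cb_q(t)\|v\|_{1,q',n}$ by Lemma \ref{lem:basic}(b).

For the third term, use $w(x)-w(y)=\sum_{\al,\al'}(c_\al-c_{\al'})\theta_\al(x)\theta_{\al'}(y)$ in the symmetric expression for $a_n-a_t$. This gives
\begin{equation}\label{eq:flux}
(Q_n-Q_t)(\phi,w)=\e^k\sum_{\al\sim\al'}\frac{c_\al-c_{\al'}}\e Y_{\al\al'}+\e^k\sum_\al c_\al Y_\al,
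\end{equation}
where $Y_\al=-\lambda\e^{-k}(m_n-m_t)(\phi,\theta_\al)$ and
\[
Y_{\al\al'}=\frac{\e^{-k}}2\iint R_t(x,y)\frac{\phi(x)-\phi(y)}\e\,\theta_\al(x)\theta_{\al'}(y)\dd(\mu_n^{\otimes2}-\mu^{\otimes2}).
\]
Both are $\cO_1$. By H\"older's inequality and Lemma \ref{lem:mom}(b) for their $q$th powers, \eqref{eq:flux} is at most $C\rho\tn{\bc}_{q'}$. This proves \eqref{eq:res1}.

For any function $f$ on $\M$,
\begin{equation}\label{eq:If}
\I f-f=-tL_{t,n}f/\deg_{t,n}.
\end{equation}
On $\G_\delta$ we have $\deg_{t,n}\ge c$ and $|\nabla\deg_{t,n}|+|\nabla\deg_t|+|L_t\phi|\le C/\e$. So $\I\phi-\phi$ and its gradient are bounded pointwise by a constant times
\[
t|\nabla L_t\phi|+t(1+|\nabla\deg_t|)|L_t\phi|+|\e(L_{t,n}-L_t)\phi|+|t\nabla(L_{t,n}-L_t)\phi|+|\e\nabla(\deg_{t,n}-\deg_t)| .
\]
By Theorem \ref{thm:cons}, the first two terms are $O(\e)$ in $L^q$, and $O(t)$ in the closed $C^2$ case. The components of the last three are $\cO_1$. Lemma \ref{lem:mom}(b) now gives \eqref{eq:res2}.

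Finally, substituting $\mu_n=\mu+\xi$ gives
\begin{equation}\label{eq:hoef}
Q_n(\phi,\phi)=Q_t(\phi,\phi)+\int F_t\dd\xi+\iint h\dd\xi\dd\xi .
\end{equation}
For (PIM), $h=\frac1{2t}R_t(x,y)(\phi(x)-\phi(y))^2-\lambda\zeta_t(x,y)\phi(x)\phi(y)$ and $F_t=2\int h(\cdot,y)\dd\mu(y)$. For (RW), replace $\phi(x)\phi(y)$ by $\frac12(\phi(x)^2+\phi(y)^2)$. For (UN), $\zeta_t=0$ and $-\lambda\phi^2$ is added to $F_t$. In each case $|F_t|\le C$ and $|h|\le C\e^{-k}1_{|x-y|\le2\e}$, so the last term is $\e^k\sum_\al\cO_2$. We bound the three terms by Theorem \ref{thm:cons}(c), Hoeffding's inequality and Lemma \ref{lem:mom}(b), and obtain \eqref{eq:res3}.
\end{proof}

\subsection{Perturbation of the solution operator}\label{sec:pert}

We work on $\G$. For $z\in\Gamma$, define a vector $e(z)$, linear in $\phi$, and a quadratic form $\Sigma(z)$ on $E$ by
\begin{equation}\label{eq:e}
Q_n^z(e(z),\cdot)=-Q_n(\phi,\cdot),\qquad\Sigma(z)=Q_n^z(e(z),e(z))=-Q_n(\phi,e(z)).
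\end{equation}
Theorem \ref{thm:stab}(c) and \eqref{eq:res1} give
\begin{equation}\label{eq:ebound}
\|e(z)\|_{1,q,n}\le C\rho,\qquad|\Sigma(z)|\le C\rho^2 .
\end{equation}
Since $Q_n^z(\phi+e(z),\cdot)=(\lambda-z)m_n(\phi,\cdot)$, we have
\[
\phi+e(z)=(\lambda-z)\big(1-(1+z)T_{t,n}\big)^{-1}T_{t,n}\phi .
\]
The operator on the right vanishes on the kernel of $T_{t,n}$. On an eigenvector with eigenvalue $1/(1+\lambda')$ it acts as $(z-\lambda)/(z-\lambda')$. The mean of this over $\Gamma$ is $1$ if $\lambda'$ lies inside $\Gamma$, and $0$ otherwise. By Theorem \ref{thm:stab}(b),
\begin{equation}\label{eq:P}
P\phi=\phi+\av e(z).
\end{equation}
Now \eqref{eq:vec} and its improved form follow from \eqref{eq:ebound}, \eqref{eq:res2}, Lemma \ref{lem:basic}(c) and Theorem \ref{thm:cons}(b).

The projection $P$ is symmetric for both $a_n$ and $m_n$. Also, by \eqref{eq:e},
\[
(\lambda-z)m_n(\phi,e(z))=(Q_n^z-Q_n)(\phi,e(z))=\Sigma(z)-Q_n(\phi,\phi).
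\]
Since $\av(\lambda-z)^{-1}=0$, \eqref{eq:P} gives two identities between quadratic forms on $E$:
\begin{equation}\label{eq:KG}
\begin{aligned}
\mathsf K(\phi,\phi)&:=Q_n(P\phi,P\phi)=Q_n(\phi,\phi)-\av\Sigma(z),\\
\mathsf G(\phi,\phi)&:=m_n(P\phi,P\phi)=m_n(\phi,\phi)+\av\frac{\Sigma(z)}{\lambda-z}.
\end{aligned}
\end{equation}
As $\phi$ is Lipschitz and $\mu_n$ is regular, $\|\phi\|_{2,n}\ge c$ and $[\phi]_{2,n}\le C$. By Theorem \ref{thm:stab}(a) and \eqref{eq:ebound}, $\mathsf G\ge c$ when $t_0$ is small and $C_0$ is large. So $P$ maps $E$ bijectively onto the range of $P$, and
\begin{equation}\label{eq:eig}
\lambda_j^{t,n}-\lambda,\ j\in J,\quad\text{are the eigenvalues of}\quad\mathsf G^{-1/2}\mathsf K\mathsf G^{-1/2}.
\end{equation}
The bound \eqref{eq:val} follows from \eqref{eq:res3}, \eqref{eq:ebound} and \eqref{eq:rho}. Finally $Cn^{-3}\le1/n$ when $t_0$ is small, because $n\ge t_0^{-k/2}$. This proves Theorem \ref{thm:main}. \qed

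\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

We first prove a Calder\'on--Zygmund estimate for the integral operator $L_t$, uniform in $t$ and valid up to the boundary. As in homogenization theory \cite{AL}, the regularity is borrowed from the limit operator. In this section $\hat a$, $\hat a_t$ and $\hat a_n$ denote $a+\langle\cdot,\cdot\rangle_\mu$, $a_t+\langle\cdot,\cdot\rangle_\mu$ and $a_n+\langle\cdot,\cdot\rangle_{\mu_n}$.

\begin{theorem}\label{thm:CZ}
For $2\le q<\infty$, small $t$ and $u\in L^q(\M)$,
\[
\|u\|_{1,q,\mu}\le C\Lambda,\qquad\text{where}\quad\Lambda=\sup\{|\hat a_t(u,v)|:\|v\|_{1,q',\mu}\le1\}.
\]
\end{theorem}

\begin{proof}
We may take $u$ real. By Lemma \ref{lem:basic}(d), the functional $\hat a_t(u,\cdot)$ has norm at most $C\Lambda$ on $W^{1,q'}$. Let $u_1\in W^{1,q}$ solve $\hat a(u_1,\cdot)=\hat a_t(u,\cdot)$, and put $u_2=u-u_1$. Then $\|u_1\|_{1,q,\mu}\le C\|u_1\|_{W^{1,q}}\le C\Lambda$.

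We bound $u_2$ in $L^q$ by duality. For $f\in L^{q'}$, let $\psi\in W^{2,q'}$ solve $\hat a(\psi,\cdot)=\langle f,\cdot\rangle_\mu$. Then
\[
\langle f,S_\mu u-u_1\rangle_\mu=\hat a(\psi,S_\mu u)-\hat a_t(\psi,u)=(a-a_t)(\psi,S_\mu u)+\langle L_t\psi+\psi,S_\mu u-u\rangle_\mu .
\]
By Theorem \ref{thm:cons}(a) and Lemma \ref{lem:basic}(b), this is at most $C\e\|f\|_{q'}\|u\|_{1,q,\mu}$. Together with \eqref{eq:S}, we get
\begin{equation}\label{eq:u2}
\|u_2\|_q\le C\e\|u\|_{1,q,\mu}.
\end{equation}

Next we test with $v=|u_2|^{q-2}u_2$. For real $s,s'$ we have $(s-s')(|s|^{q-2}s-|s'|^{q-2}s')\ge c|s-s'|^q$. Hence
\[
c\e^{q-2}[u_2]_{q,\mu}^q\le\hat a_t(u_2,v)\le C\Lambda\|v\|_{1,q',\mu}\le C\Lambda\e^{-1}\|v\|_{q'}=C\Lambda\e^{-1}\|u_2\|_q^{q-1}.
\]
By \eqref{eq:u2} the powers of $\e$ cancel, and $[u_2]_{q,\mu}^q\le C\Lambda\|u\|_{1,q,\mu}^{q-1}$. Therefore
\[
\|u\|_{1,q,\mu}\le C\Lambda+C\e\|u\|_{1,q,\mu}+C\Lambda^{1/q}\|u\|_{1,q,\mu}^{1-1/q}.
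\]
Young's inequality completes the proof.
\end{proof}

We pass to the sample by a transport map, as in \cite{BIK,GGHS}. The use of a slightly modified density comes from \cite{CG}.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The constants in this proof do not depend on $\delta$.

(a) For (RW) and (UN), $m_n(u,u)\ge c\|u\|_{2,n}^2$ by regularity. For (PIM), use
\[
m_n(u,u)=\iint\bar R_t(x,y)u(x)^2\dd\mu_n\dd\mu_n-\frac12\iint\bar R_t(x,y)(u(x)-u(y))^2\dd\mu_n\dd\mu_n .
\]
Both claims then follow from Lemma \ref{lem:basic}(a).

\emph{Comparison with the integral forms.} Let $\nu=\frac{\mu_n(V)}{\mu(V)}\mu$ on each cell $V$. Split $V$ into $n\mu_n(V)$ pieces of $\nu$-measure $1/n$, and let $\pi$ send these pieces to the different sample points in $V$. Then $\pi_\#\nu=\mu_n$, $|\pi x-x|\le\delta\e$ and $|\mathrm d\nu/\mathrm d\mu-1|\le\delta$.

For a vector $u$, let $U=u\circ\pi$. For a function $v$, let $\bar v(x_i)$ be its $\nu$-mean on $\pi^{-1}(x_i)$. Lemma \ref{lem:basic}(a) and Jensen's inequality give
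\begin{equation}\label{eq:lift}
c\|u\|_{1,r,n}\le\|U\|_{1,r,\mu}\le C\|u\|_{1,r,n},\quad\|\bar v\|_{1,r,n}\le C\|v\|_{1,r,\mu},\quad\|\bar v\circ\pi-v\|_2\le C\e[v]_{2,\mu}.
\end{equation}
For the last bound, compare the values of $v$ on $\pi^{-1}(x_i)$ with its mean on $B(x_i,\e/2)$. We have the exact formula
\[
a_n(u,\bar v)=\frac1{2t}\iint R_t(\pi x,\pi y)(U(x)-U(y))(v(x)-v(y))\dd\nu\dd\nu ,
\]
and $|R_t(\pi x,\pi y)-R_t(x,y)|\le C\delta\e^{-k}1_{|x-y|\le3\e}$. The same reasoning applies to the other forms, so for $r\in\{2,q\}$
\begin{equation}\label{eq:comp}
\begin{aligned}
|a_n(u,\bar v)-a_t(U,v)|&\le C\delta[U]_{r,\mu}[v]_{r',\mu},\\
|m_n(u,\bar v)-m_t(U,v)|+|\langle u,\bar v\rangle_{\mu_n}-\langle U,v\rangle_\mu|&\le C\delta\|U\|_r\|v\|_{r'} .
\end{aligned}
\end{equation}
Apply Theorem \ref{thm:CZ} to $U$. For small $\delta$ the error in \eqref{eq:comp} is absorbed, and
\begin{equation}\label{eq:CZn}
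\|u\|_{1,q,n}\le C\|\hat a_n(u,\cdot)\|_{-1,q}.
\end{equation}

(b) Define $\widetilde Tf=(T_{t,n}\bar f)\circ\pi$ on $L^2(\M)$. Since $\overline{u\circ\pi}=u$, the operators $\widetilde T$ and $T_{t,n}$ have the same nonzero eigenvalues, with the same algebraic multiplicities. Let $\|f\|_2,\|g\|_2\le1$, $u=T_{t,n}\bar f$ and $\psi=Tg$. Then $\|u\|_{1,2,n}+\|\psi\|_{H^2}\le C$. Write $\approx$ for equality up to $O(\delta+\sqrt\e)$. By \eqref{eq:S}, Theorem \ref{thm:cons}(a), \eqref{eq:comp} and \eqref{eq:lift},
\begin{align*}
m(g,U)&\approx m(g,S_\mu U)=(a+m)(\psi,S_\mu U)\approx(a_t+m_t)(\psi,U)\approx(a_n+m_n)(u,\bar\psi)\\
&=m_n(\bar\psi,\bar f)\approx m_t(\bar\psi\circ\pi,f)\approx m(\psi,f)=m(g,Tf).
\end{align*}
Thus $\|\widetilde T-T\|_{L^2\to L^2}\le C(\delta+\sqrt\e)$. Under a small perturbation in norm, the spectrum stays near that of $T$, and the Riesz projections of finitely many isolated eigenvalues keep their rank \cite[IV.3]{Kato}. This gives (b) for small $\delta$ and $t$.

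(c) We have $Q_n^z(u,v)=(a_n+m_n)\big((1-(1+z)T_{t,n})u,v\big)$, and $T_{t,n}$ is self-adjoint for $a_n+m_n$. Let $s$ be one of its eigenvalues and $z\in\Gamma$. If $s\le0$, then $\operatorname{Re}(1-(1+z)s)\ge1$. If $s=1/(1+\lambda_j^{t,n})$, then
\[
|1-(1+z)s|=|\lambda_j^{t,n}-z|/(1+\lambda_j^{t,n})\ge c
\]
by (b). With (a), this proves the case $r=2$.

For $r=q$, \eqref{eq:CZn} gives $\|u\|_{1,q,n}\le C\|Q_n^z(u,\cdot)\|_{-1,q}+C\|u\|_{q,n}$. The embedding $W^{1,q}\subset L^q$ is compact. Applying Ehrling's inequality to $S_\mu U$ and using \eqref{eq:S}, we get for every $\vartheta>0$
\[
\|u\|_{q,n}\le(\vartheta+C\e)\|u\|_{1,q,n}+C_\vartheta\|u\|_{2,n}.
\]
The first term is absorbed. The second is controlled by the case $r=2$, because $\|\cdot\|_{-1,2}\le C\|\cdot\|_{-1,q}$.
\end{proof}

\section{Proof of Theorem \ref{thm:exp} and Proposition \ref{prop:sharp}}\label{sec:exp}

We take $q=4$, write $b=b_4(t)$, and keep the notation of Section \ref{sec:pert}. In view of \eqref{eq:KG}, we need the leading term of $\Sigma(z)$ and the size of its fluctuations.

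\subsection{The second-order term}

Each sample point distorts the eigenvector near itself. We approximate $e(z)$ by the sum of these distortions, which plays the role of a corrector in homogenization.

\begin{proposition}\label{prop:corr}
For each $\vartheta\in(0,1)$ there are a number $\kappa_\vartheta$ with $|\kappa_\vartheta-\kappa|\le C\vartheta$, random functions $\chi$ on $\M$, and random variables $\Theta\ge0$ with $\limsup_n\E\Theta^2\le C\vartheta^2$, such that:
\begin{itemize}
\item[(a)] $\|\chi\|_{2,n}=o_P(N^{-1/2})$, and both $Na_t(\chi,\chi)$ and $Na_n(\chi,\chi)$ tend in probability to $\kappa_\vartheta\int|\nabla\phi|^2\dd\mu$;
\item[(b)] on $\G$,
\[
\|Q_n(\phi,\cdot)+a_n(\chi,\cdot)\|_{-1,2}\le Cb+\Theta N^{-1/2},\qquad\e\|L_{t,n}(\phi+\chi)\|_2\le C\e+\Theta N^{-1/2}.
\]
\end{itemize}
The constants $C$ do not depend on $\vartheta$.
\end{proposition}

\begin{proof}
The constants implicit in $\cO_l$, $O(\cdot)$ and $o(\cdot)$ may depend on $\vartheta$.

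\emph{Construction.} On $\R^k$ let $\mathcal Lg=\hat\eta(0)g-\eta*g$. Its symbol $\hat\eta(0)-\hat\eta(\omega)=\int\eta(\bv)(1-\cos\omega\cdot\bv)\dd\bv$ is comparable to $\min(|\omega|^2,1)$. So $\mathcal L$ is bounded, self-adjoint and injective on the radial functions in $H^1(\R^k)$, and its range is dense. Choose a radial $G\in C_c^\infty(\R^k)$ such that $W=2\bar\eta-\mathcal LG$ has $\|W\|_{H^1}\le\vartheta$. Since $\nabla\bar\eta=-\frac12\eta\bv$,
\begin{equation}\label{eq:cell}
\eta(\bv)\bv+\mathcal L\nabla G=-\nabla W,\qquad\nabla\hat\eta=-2\omega\hat{\bar\eta}.
\end{equation}
Put
\[
\kappa_\vartheta=\int\p_1G\,\mathcal L\p_1G\dd\bv=\frac1{k(2\pi)^k}\int\frac{|\omega|^2\,|2\hat{\bar\eta}-\hat W|^2}{\hat\eta(0)-\hat\eta(\omega)}\dd\omega .
\]
The weight $|\omega|^2/(\hat\eta(0)-\hat\eta(\omega))$ is at most $C(1+|\omega|^2)$. Hence $\kappa<\infty$ and $|\kappa_\vartheta-\kappa|\le C\vartheta$.

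Call $y$ \emph{interior} if $\dist(y,\p\M)>\sqrt\e$. The other points have measure $o(1)$. For interior $y$, define $g_y$ near $y$ by
\[
g_y(\exp_y\e\bv)=\e^{1-k}p(y)^{-1}\nabla\phi(y)\cdot\nabla G(\bv),\qquad\bv\in T_y\M,
\]
and extend it by zero. For other $y$ put $g_y=0$. Let
\[
\chi(x)=\int g_y(x)\dd\xi(y),\qquad h_y(x)=\frac1tR_t(x,y)(\phi(x)-\phi(y))+L_tg_y(x).
\]
Then $\chi(x)=\e\cO_1$. The function $h_y$ is $O(\e^{-k-1})$ and is supported within distance $O(\e)$ of $y$. In the coordinates $\bv$, distances and volumes converge uniformly to the Euclidean ones, while $p$ and $\nabla\phi$ are uniformly continuous. So \eqref{eq:cell} gives, uniformly in $\bv$ and in interior $y$,
\begin{equation}\label{eq:hy}
\e^{k+1}h_y(\exp_y\e\bv)=-\nabla\phi(y)\cdot\nabla W(\bv)+o(1),\qquad\e^ka_t(g_y,g_y)=\kappa_\vartheta|\nabla\phi(y)|^2+o(1).
\end{equation}

\emph{Proof of (a).} By \eqref{eq:sum} and Lemma \ref{lem:mom}(a), $\E\|\chi\|_{2,n}^2=O(t/N)$. Next,
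\[
a_t(\chi,\chi)=\iint a_t(g_y,g_{y'})\dd\xi(y)\dd\xi(y').
\]
Lemma \ref{lem:mom}(c) applies to this kernel, and $(nN)^{-1/2}=o(1/N)$. With \eqref{eq:hy}, this gives the limit of $Na_t(\chi,\chi)$. Finally $(a_n-a_t)(\chi,\chi)=\e^k\sum_\al\cO_3=O_P(N^{-3/2})$.

\emph{Proof of (b).} Expanding in powers of $\xi$ gives
\[
\e(r_n+L_{t,n}\chi)(x)=\e r_t(x)+Y(x)+\e\cO_1+\cO_2,\qquad Y(x)=\e\int h_y(x)\dd\xi(y).
\]
By \eqref{eq:hy},
\[
\E\|Y\|_2^2\le\frac tn\iint h_y(x)^2\dd\mu\dd\mu\le\frac{C\vartheta^2+o(1)}N .
\]
The same bound holds for $\E\|Y\|_{2,n}^2$, because $\int Y^2\dd\xi=\e^k\sum_\al\cO_3$. The terms $\e\cO_1+\cO_2$ have mean square $o(1/N)$ in both norms. This proves the second inequality in (b).

For the first, split a test vector as $v=(v-w)+w$ with $w=S_nv=\sum c_\al\theta_\al$, as in \eqref{eq:split}. The part $v-w$ is controlled by the bounds just proved. For the part $w$, expansion in $\xi$ gives
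\[
Q_n(\phi,w)+a_n(\chi,w)=Q_t(\phi,w)+\int\ell_y(w)\dd\xi(y)+\text{(terms of order at least two)}.
\]
The first term is at most $Cb\tn{\bc}_2$. The last terms have the form \eqref{eq:flux} with coefficients $\cO_2$. Their norm dual to $\tn{\cdot}_2$ therefore has mean square $O(N^{-2})$. Since $\int L_tg_y\dd\mu=0$, the deterministic functional $\ell_y$ satisfies
\[
\Big|\ell_y(w)-\int h_y(x)(w(x)-w(y))\dd\mu(x)\Big|\le C\|w\|_\infty ,
\]
where the right side accounts for the mass form. Choose $r>2$ with $H^1\subset L^r$. By Lemma \ref{lem:basic}(b),
\[
\|w\|_\infty\le C\e^{-k/r}\|w\|_r+C\e\|\nabla w\|_\infty=o(\e^{-k/2})\tn{\bc}_2 .
\]
For interior $y$, insert \eqref{eq:hy} and integrate by parts in $\bv$. This gives
\[
|\ell_y(w)|\le C\e^{-k/2}\|W\|_{L^2}\|\nabla w\|_2+o(1)\|\nabla w\|_\infty+C\|w\|_\infty\le(C\vartheta+o(1))\e^{-k/2}\tn{\bc}_2 .
\]
For other $y$, $|\ell_y(w)|\le C\e^{-k/2}\tn{\bc}_2$. The norm $\|\cdot\|_*$ dual to $\tn{\cdot}_2$ is a deterministic Hilbert norm, so
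\[
\E\Big\|\int\ell_y\dd\xi(y)\Big\|_*^2\le\frac1n\int\|\ell_y\|_*^2\dd\mu\le\frac{C\vartheta^2+o(1)}N .
\]
We take for $\Theta$ a constant multiple of $\sqrt N$ times the sum of the random norms estimated above.
\end{proof}

By Theorem \ref{thm:stab}(c), \eqref{eq:e} and Proposition \ref{prop:corr}, on $\G$ we have
\begin{equation}\label{eq:echi}
\sup_{z\in\Gamma}\|e(z)-\chi\|_{1,2,n}\le Cb+C(\Theta+o_P(1))N^{-1/2}.
\end{equation}
Moreover $|\Sigma(z)-Q_n^z(\chi,\chi)|\le C\|e(z)-\chi\|_{1,2,n}(\rho+\|e(z)-\chi\|_{1,2,n})$, and $b^2=o(\beta)$. Letting $n\to\infty$ and then $\vartheta\to0$, we find
\[
\sup_{z\in\Gamma}\Big|1_\G\Sigma(z)-\frac\kappa N\int|\nabla\phi|^2\dd\mu\Big|=o_P(\beta+N^{-1}).
\]
The left side is always at most $C(\beta+N^{-1})$. By bounded convergence, uniformly in $z\in\Gamma$,
\begin{equation}\label{eq:mean}
\E[1_\G\Sigma(z)]=\frac\kappa N\int|\nabla\phi|^2\dd\mu+o(\beta+N^{-1}).
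\end{equation}

\subsection{Fluctuations}

As in \cite{LGLS}, we use the Efron--Stein inequality \cite{BLM}. The estimate \eqref{eq:ebound} with $q=4$ is what allows the whole range of $t$.

\begin{proposition}\label{prop:var}
Uniformly in $z\in\Gamma$, $\operatorname{Var}(1_\G\Sigma(z))\le C\rho^2/n=o(1/n)$.
\end{proposition}

\begin{proof}
Replace $x_1$ by an independent copy $x_1'$, and mark the objects built from the new sample with a prime. By symmetry, the Efron--Stein inequality bounds the variance by $\frac n2\E|1_\G\Sigma-1_{\G'}\Sigma'|^2$. The complement of $\G\cap\G'$ contributes at most $C\rho^4n^{-2}$.

On $\G\cap\G'$, extend $e=e(z)$ to $x_1'$ by the value $S_ne(x_1')$. Extend $e'$ to $x_1$ in the same way. Let $\Delta^z=Q_n^z-(Q_n^z)'$. The equations \eqref{eq:e} give $Q_n(\phi,e')=-Q_n^z(e,e')$ and $Q_n'(\phi,e)=-(Q_n^z)'(e,e')$. Hence
\begin{equation}\label{eq:diff}
\Sigma-\Sigma'=-\Delta^\lambda(\phi,e)-\Delta^\lambda(\phi,e')-\Delta^z(e,e').
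\end{equation}
Only terms involving $x_1$ or $x_1'$ survive in $\Delta^z$. By the Cauchy--Schwarz inequality and regularity,
\[
|\Delta^z(u,v)|\le\frac Cn\sum_{x\in\{x_1,x_1'\}}Du(x)Dv(x),\qquad
Du(x)^2=|u(x)|^2+\frac1{Nt}\sum_{\substack{j\ge2\\|x_j-x|\le2\e}}|u(x_j)-u(x)|^2 .
\]
We have $D\phi\le C$. For $x=x_1$ and for $x=x_1'$,
\[
\E[1_\G De(x)^4]\le C\,\E[1_\G\|e\|_{1,4,n}^4]\le C\rho^4 .
\]
For $x_1$, the first inequality follows from Jensen's inequality and the exchangeability of the sample. For $x_1'$, it follows by integrating over $x_1'$ and using Lemma \ref{lem:basic}(b) with $\nu=\mu_n$ and $\nu'=\mu$. The same bounds hold for $e'$. Now \eqref{eq:diff} gives $\E[1_{\G\cap\G'}|\Sigma-\Sigma'|^2]\le C\rho^2n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Integration by parts gives $\frac12\int\eta\,v_iv_j=\delta_{ij}\int\bar\eta=\delta_{ij}$. So in \eqref{eq:hoef}, $F_t\to F$ boundedly on $\M\setminus\p\M$. Hence $\sqrt n\int F_t\dd\xi=\mathsf Z_n(\phi,\phi)+o_P(1)$. Also $h(x,x)=-\lambda\zeta(0)\e^{-k}\phi(x)^2$. By \eqref{eq:KG}, Lemma \ref{lem:mom}(c) and Proposition \ref{prop:var},
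\[
\mathsf K=\bar{\mathsf K}+n^{-1/2}\mathsf Z_n+o_P(n^{-1/2}),\qquad
\bar{\mathsf K}(\phi,\phi)=Q_t(\phi,\phi)-\frac{\lambda\zeta(0)}N\int\phi^2\dd\mu-\av\E[1_\G\Sigma(z)].
\]
Theorem \ref{thm:cons}(c) and \eqref{eq:mean} give $\bar{\mathsf K}=\beta\mathsf A-\mathsf B/N+o(\beta+1/N)$.

The same decomposition of $m_n(\phi,\phi)$ gives $\mathsf G=\bar{\mathsf G}+O_P(n^{-1/2})$, where $\bar{\mathsf G}$ is deterministic and tends to the identity. Put $\mathsf D_n=\bar{\mathsf G}^{-1/2}\bar{\mathsf K}\bar{\mathsf G}^{-1/2}$. It has the stated expansion. Since $\bar{\mathsf K}\to0$,
\[
\mathsf G^{-1/2}\mathsf K\mathsf G^{-1/2}=\mathsf D_n+n^{-1/2}\mathsf Z_n+o_P(n^{-1/2}).
\]
We conclude by \eqref{eq:eig} and Weyl's inequality.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) On $[0,1]$ we have $\phi=\sqrt2\cos\pi x$ and $\mathsf A=4\pi^2\sigma(\bar\eta)$. On the sphere, $\lambda=k$ and $\phi$ is linear. Put $s=x\cdot y$. By symmetry,
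\[
L_t\phi(x)=\phi(x)\frac pt\int R_t\,(1-s)\dd y,\qquad M_t\phi(x)=\phi(x)\,p\int\bar R_t\,s\dd y .
\]
Since $-\Delta_ys=ks$, integration by parts gives $k\int\bar R_t\,s\dd y=\frac1{2t}\int R_t\,(1-s^2)\dd y$. Thus
\[
(L_t-kM_t)\phi=\phi\,\frac p{2t}\int R_t\,(1-s)^2\dd y .
\]
The factor multiplying $\phi$ is at least $ct$, because $1-s=|x-y|^2/2$.

(b) By \eqref{eq:If},
\[
\I P\phi-\phi=\chi+\I(P\phi-\phi-\chi)-tL_{t,n}(\phi+\chi)/\deg_{t,n}.
\]
The seminorm $a_t(f,f)^{1/2}$ is at most $C\min(\|\nabla f\|_2,\e^{-1}\|f\|_2)$. Apply it to this identity, and use Lemma \ref{lem:basic}(c), \eqref{eq:P}, \eqref{eq:echi} and Proposition \ref{prop:corr}(b). We obtain
\[
C\|\I P\phi-\phi\|_{H^1}\ge a_t(\chi,\chi)^{1/2}-C\e-C(\Theta+o_P(1))N^{-1/2}.
\]
Here $\e=o(N^{-1/2})$. The claim follows from Proposition \ref{prop:corr}(a) on letting $n\to\infty$ and then $\vartheta\to0$.

(c) Now $\rho\le C\e$. Let $\psi=\sqrt2\cos3\pi x$ and $\lambda'=9\pi^2$, so that $\mathsf A(\phi,\psi)=4\pi^2\sigma(\bar\eta)\neq0$. We have $(Q_n-Q_t)(\phi,\psi)=\e^k\sum_\al\cO_1=o_P(\e)$. Using \eqref{eq:res1} for $(\lambda',\psi)$, \eqref{eq:ebound} and Theorem \ref{thm:cons}(c), we get uniformly in $z$
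\[
(\lambda'-z)m_n(e(z),\psi)=-Q_n(\phi,\psi)-Q_n^{\lambda'}(\psi,e(z))=-\e\big(\mathsf A(\phi,\psi)+o_P(1)\big).
\]
Divide by $\lambda'-z$ and take the mean over $\Gamma$. This gives $\|P\phi-\phi\|_{2,n}\ge c\e$. By Lemma \ref{lem:basic}(c), $\|\I(P\phi-\phi)\|_2\ge c\e-Ct$. Finally, \eqref{eq:If} gives $\|\I\phi-\phi\|_2=O_P(t+\e N^{-1/2})=o_P(\e)$.

(d) Let $r=(c\log n/n)^{1/k}\ge\e$. Choose disjoint balls $B(y,4r)$, in number comparable to $r^{-k}$. Consider a Poisson process of intensity $n\mu$. Each ball contains exactly one point, and that point lies in $B(y,r)$, with probability
\[
n\mu(B(y,r))\,e^{-n\mu(B(y,4r))}\ge n^{-1/2},
\]
provided $c$ is small and $n$ is large. These events are independent. By Chernoff's bound, at least $n^{1/3}$ of them occur, except with probability $o(1/n)$. Conditioning on $n$ points costs a factor $C\sqrt n$. Each such point has no neighbor within distance $2\e$, so its indicator lies in the kernel of $L_{t,n}$.
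\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the order of the spectral error of the point integral method and of two standard graph Laplacians, for $C^1$ densities and all bandwidths above a constant multiple of the connectivity scale. The eigenvalue error consists of a smoothing bias $\beta\mathsf A$, a sampling bias $-\mathsf B/N$, and a Gaussian term of size $n^{-1/2}$. The two biases can cancel to leading order for a specially tuned $t$, but neither can be removed from the bound.

Some questions remain. We have not tracked the dependence of the constants on the index of the eigenvalue, and we have not found the best value of $C_0$. Our lower bounds concern the problems \eqref{eq:dis} and not arbitrary estimators; for minimax estimation of eigenvalues on a known manifold, see \cite{CD}. The explicit form of $\mathsf B$ suggests that a bias correction would give faster rates without knowledge of the manifold.

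\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:A}

If $B_\al$ meets $B_{\al'}$, their union has diameter less than $\e/2$. Jensen's inequality and the bounded overlap of the balls give
\begin{equation}\label{eq:chain}
\sum_\al\int_{B_\al}|u-u_\al|^q\dd\nu+\e^k\sum_{\al,\al'}|u_\al-u_{\al'}|^q\le C\e^{-k}\iint_{|x-y|\le\e/2}|u(x)-u(y)|^q\dd\nu\dd\nu,
\end{equation}
where the second sum is over intersecting pairs. Geodesic and Euclidean distances on $\M$ are comparable. So any pair $\al\sim\al'$ is joined by a chain of boundedly many intersecting balls, and \eqref{eq:chain} also holds with the sum over $\al\sim\al'$.

If $x\in B_\al$, $y\in B_{\al'}$ and $|x-y|\le3\e$, then $\al\sim\al'$. The triangle inequality and \eqref{eq:chain} give (a).

For $w=\sum c_\al\theta_\al$ and $x\in B_\al$,
\[
|w(x)-c_\al|+\e|\nabla w(x)|\le C\sum_{\al'\sim\al}|c_\al-c_{\al'}| .
\]
Together with \eqref{eq:chain}, this gives (b).

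Since $\I$ preserves constants and $\deg_{t,n}\ge c$,
\[
|\I u(x)-S_nu(x)|+\e|\nabla\I u(x)|\le C\e^{-k}\int_{B(x,2\e)}|u(y)-S_nu(x)|\dd\mu_n(y).
\]
So (c) follows from (b).

For (d), use finitely many charts onto balls and half-balls. In each chart, apply Taylor's formula with integral remainder along segments, followed by Minkowski's inequality. Replacing the differential of the chart by the chord $x-y$ changes the remainder by $O(\e^2|\nabla\psi(y)|)$. \qed

\section{Proof of Theorem \ref{thm:cons}}\label{app:B}

Let $s(y)=\dist(y,\p\M)/\e$ and $\Omega=\{s\le3\}$. If $\M$ is closed, then $s=\infty$ and $\Omega=\emptyset$. Extend $\bn$ to a smooth vector field on $\M$ that equals $-\nabla\dist(\cdot,\p\M)$ near the boundary. Integration along normals gives
\begin{equation}\label{eq:layer}
\int_\Omega|f|\le C\e\|f\|_{W^{1,1}},\qquad\|f\|_{L^r(\Omega)}\le C\e\|f\|_{W^{1,r}}\ \text{ if }f|_{\p\M}=0 .
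\end{equation}
For (UN), $M_t$ is the identity and $m_t=m$. So in statements about the mass form we may assume $\tau=2$ and $\int\zeta=1$. Put $H_\zeta(s)=\int_{v_1>s}\zeta$ and $H=H_{\bar\eta}$.

\medskip\noindent\emph{Step 1: moments of the kernels.} For $\mathbf e\in T_y\M$,
\begin{align}
\int\zeta_t(x,y)\dd x&=1-H_\zeta(s)+O(t+\e1_\Omega),\label{eq:m0}\\
\frac1{2t}\int R_t(x,y)((x-y)\cdot\mathbf e)^2\dd x&=\big(1-H(s)+O(t+\e1_\Omega)\big)|\mathbf e|^2+O\big(1_\Omega(\mathbf e\cdot\bn)^2\big).\label{eq:m2}
\end{align}
The first formula applies in particular to $\zeta=\bar\eta$. To prove them, extend $\M$ slightly across its boundary and write $x=\exp_y\e\bv$ with $|\bv|\le3$. Then
\[
|x-y|=\e|\bv|(1+O(t)),\qquad(x-y)\cdot\mathbf e=\e(\bv\cdot\mathbf e+O(t)|\mathbf e|),\qquad\mathrm dx=\e^k(1+O(t))\dd\bv .
\]
If $y\notin\Omega$, the domain of integration is the whole ball. Otherwise it differs from $\{\bv\cdot\bn\le s\}$ by a set of measure $O(\e)$. This gives \eqref{eq:m0}. For \eqref{eq:m2}, use $\frac12\eta\bv=-\nabla\bar\eta$ to get
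\[
\frac12\int_{v_1\le s}\eta\,(\bv\cdot\mathbf e)^2=(1-H(s))|\mathbf e|^2-e_1^2\,s\int_{v_1=s}\bar\eta .
\]

By \eqref{eq:m0},
\begin{equation}\label{eq:Mt}
|M_tw-pw|(x)\le C\int\zeta_t(x,y)|w(y)-w(x)|\dd y+C(\e+1_\Omega(x))|w(x)| .
\end{equation}
With \eqref{eq:layer} and Lemma \ref{lem:basic}(d), this gives the last claim of (a). Since $\phi$ is Lipschitz, it also gives $|(m_t-m)(\phi,w)|\le C\e\|w\|_{W^{1,1}}$.

\medskip\noindent\emph{Step 2: the bounds on $L_t\psi$.} We use the identity behind the point integral method \cite{LSS}: $\nabla_y\bar R_t$ is the tangential part of $\frac1{2t}R_t\,(x-y)$. Integrate by parts in $y$. There is no boundary term because $\p_\bn\psi=0$, so
\[
L_t\psi(x)=-2\int\bar R_t(x,y)\dv(p\nabla\psi)(y)\dd y+\frac1t\int R_t(x,y)\mathcal R_\psi(x,y)p(y)\dd y .
\]
Lemma \ref{lem:basic}(d) gives $\|L_t\psi\|_r\le C\|\psi\|_{W^{2,r}}$. Differentiating a kernel costs a factor $C/\e$, and $|\nabla_x\mathcal R_\psi|\le|\nabla\psi(x)-\nabla\psi(y)|$. This gives the bound on $\nabla L_t\psi$. The same argument applies to the operator $\bar L_t$ defined with $\bar R$ in place of $R$.

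\medskip\noindent\emph{Step 3: the bound on $a_t-a$.} By density we may take $w$ smooth. The same integration by parts gives
\begin{multline}\label{eq:ibp}
\frac1{2t}\iint R_t\,\big((x-y)\cdot\nabla\psi(y)\big)(w(x)-w(y))\dd\mu\dd\mu\\
=\iint\bar R_t\,\nabla\psi(y)\cdot\nabla w(y)\dd\mu\dd\mu+t\int\dv(p\nabla\psi)\,\bar L_tw\dd y .
\end{multline}
By Lemma \ref{lem:basic}(d), the last term is $O(\e\|\psi\|_{W^{2,r}}\|\nabla w\|_{r'})$, and so is the difference between the left side and $a_t(\psi,w)$. Put $\mathbf f=p^2\nabla\psi$. By \eqref{eq:m0},
\[
(a_t-a)(\psi,w)=-\int H(s)\,\mathbf f\cdot\nabla w\dd y+O(\e\|\psi\|_{W^{2,r}}\|\nabla w\|_{r'}).
\]
To bound the boundary layer, let
\[
g=-\e\int_0^sH(s')\dd s',\qquad\mathbf V=(\mathbf f\cdot\nabla w)\bn-(\bn\cdot\nabla w)\mathbf f .
\]
Then $|g|\le C\e$, $g=0$ on $\p\M$, and $\nabla g=H(s)\bn$. Hence
\[
\int H(s)\,\mathbf f\cdot\nabla w=\int H(s)(\mathbf f\cdot\bn)(\bn\cdot\nabla w)-\int g\dv\mathbf V .
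\]
The second derivatives of $w$ cancel in $\dv\mathbf V$. Indeed, with the Lie bracket $[\bn,\mathbf f]$,
\[
\dv\mathbf V=[\bn,\mathbf f]\cdot\nabla w+(\mathbf f\cdot\nabla w)\dv\bn-(\bn\cdot\nabla w)\dv\mathbf f .
\]
Also $\mathbf f\cdot\bn$ vanishes on $\p\M$, so \eqref{eq:layer} applies to it. Both terms are therefore at most $C\e\|\mathbf f\|_{W^{1,r}}\|\nabla w\|_{r'}$. This completes (a). Since $(a-\lambda m)(\phi,\cdot)=0$, we also get $b_q(t)=O(\e)$.

\medskip\noindent\emph{Step 4: the quadratic forms.} Let $\psi\in H^2$ with $\p_\bn\psi=0$. We claim that
\begin{equation}\label{eq:quad}
\begin{aligned}
(a_t-a)(\psi,\psi)&=-\int H(s)|\nabla\psi|^2p^2\dd y+O(t\|\psi\|_{H^2}^2),\\
(m_t-m)(\psi,\psi)&=-\int H_\zeta(s)\psi^2p^2\dd y+O(t\|\psi\|_{H^2}^2).
\end{aligned}
\end{equation}
If $K$ is symmetric, $|K|\le C\e^{-k}1_{|x-y|\le2\e}$ and $f\in W^{1,1}$, then
\begin{equation}\label{eq:sym}
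\iint Kf(y)(p(x)-p(y))\dd x\dd y=-\frac12\iint K\,(f(x)-f(y))(p(x)-p(y))\dd x\dd y=O(t\|f\|_{W^{1,1}}).
\end{equation}
With $l=(x-y)\cdot\nabla\psi(y)$, write
\[
(\psi(x)-\psi(y))^2=2l\,(\psi(x)-\psi(y))-l^2+\mathcal R_\psi^2 .
\]
Use \eqref{eq:ibp} with $w=\psi$, Step 2 for $\bar L_t\psi$, and Lemma \ref{lem:basic}(d). This gives
\[
a_t(\psi,\psi)=\iint\Big(2\bar R_t|\nabla\psi(y)|^2-\frac1{2t}R_t\,l^2\Big)p(x)p(y)\dd x\dd y+O(t\|\psi\|_{H^2}^2).
\]
Apply \eqref{eq:sym}, taking for $f$ the entries of the $d\times d$ matrix $p\nabla\psi\otimes\nabla\psi$. It allows us to replace $p(x)$ by $p(y)$. The first line of \eqref{eq:quad} now follows from \eqref{eq:m0} and \eqref{eq:m2}, since by \eqref{eq:layer}
\[
\e\int_\Omega|\nabla\psi|^2+\int_\Omega(\bn\cdot\nabla\psi)^2\le Ct\|\psi\|_{H^2}^2 .
\]
For both (PIM) and (RW), $m_t(\psi,\psi)=\iint\zeta_t\,\psi(y)^2p(x)p(y)\dd x\dd y+O(t\|\psi\|_{H^1}^2)$. The second line follows from \eqref{eq:sym} and \eqref{eq:m0}.

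For continuous $f$ we have $\e^{-1}\int H_\zeta(s)f\dd y\to\sigma(\zeta)\int_{\p\M}f$. By polarization, \eqref{eq:quad} proves (c) when $\p\M\ne\emptyset$.

\medskip\noindent\emph{Step 5: closed $\M$ and $p\in C^2$.} Put $L\psi=-p\Delta\psi-2\nabla p\cdot\nabla\psi$, so that $L\phi=\lambda p^{\tau-1}\phi$. We claim that $\|\nabla\deg_t\|_\infty\le C$ and that, for $\psi\in W^{3,r}$,
\begin{gather}
\e\|L_t\psi-L\psi\|_r+t\|\nabla L_t\psi\|_r+\|M_t\psi-p^{\tau-1}\psi\|_r\le Ct\|\psi\|_{W^{3,r}},\label{eq:c1}\\
|(a_t-a)(\psi,w)|\le Ct\|\psi\|_{W^{3,r}}\|\nabla w\|_{r'} .\label{eq:c2}
\end{gather}
These imply the last statement of (b).

In a local orthonormal frame write $y=\exp_x\e\bv$ with $|\bv|\le3$. The factors $1+O(t)$ in Step 1 have $x$-derivatives of size $O(t)$, and $\eta$ is Lipschitz. Hence
\[
R_t(x,y)\dd y=\big(\eta(\bv)+tK_\e(x,\bv)\big)\dd\bv,\qquad|K_\e|+|\nabla_xK_\e|\le C,
\]
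and similarly for $\zeta_t$. This gives the bound on $\nabla\deg_t$. The contribution of $K_\e$ to $L_t\psi$ is $O(\e)$ in $L^r$ and $O(1)$ in $W^{1,r}$. Since $\eta$ is even, the remaining part of $L_t\psi(x)$ is
\[
-\int\eta(\bv)\Big[p(x)\frac{\psi(y)-\psi(x)-\e\bv\cdot\nabla\psi(x)}t+\frac{\psi(y)-\psi(x)}\e\cdot\frac{p(y)-p(x)}\e\Big]\dd\bv .
\]
By Taylor's formula with integral remainder, this is bounded in $W^{1,r}$ and equals $L\psi+O(\e)$ in $L^r$. The bound for $M_t$ follows in the same way, because $\zeta$ is even. This proves \eqref{eq:c1}.

In $a_t(\psi,w)$, the term $K_\e$ contributes $O(t\|\nabla\psi\|_r\|\nabla w\|_{r'})$. In the main term, write the differences of $\psi$ and $w$ as integrals along the geodesic from $x$ to $y$. The geodesic flow preserves $\eta(\bv)\dd\bv\dd x$, so we may move the base point to the place where $\nabla w$ is evaluated. The main term becomes $\int\mathbf f_\e\cdot\nabla w\dd x$, where, with $c_\bv(u)=\exp_x(u\bv)$,
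\[
\mathbf f_\e(x)=\frac12\int_0^1\!\!\int_0^1\!\!\int\eta(\bv)\,\bv\;(\psi\circ c_\bv)'((u'-u)\e)\;p(c_\bv((1-u)\e))\;p(c_\bv(-u\e))\dd\bv\dd u\dd u' .
\]
We have $\mathbf f_0=p^2\nabla\psi$ and $\|\p_\e^2\mathbf f_\e\|_r\le C\|\psi\|_{W^{3,r}}$. The substitution $\bv\to-\bv$ shows that $\mathbf f_\e$ is even in $\e$. This proves \eqref{eq:c2}.

\medskip\noindent\emph{Step 6: closed $\M$ and $p\in C^1$.} Let $r\ge2$, and take all norms with respect to the volume measure. Consider the five quantities
\begin{gather*}
L_t\psi-L\psi\in L^r,\qquad\e^{-1}(M_t\psi-p^{\tau-1}\psi)\in L^r,\qquad\e^{-1}(a_t-a)(\psi,\cdot)\in(W^{1,r'})^*,\\
t^{-1}(a_t-a)(\psi,\psi),\qquad t^{-1}(m_t-m)(\psi,\psi).
\end{gather*}
They are polynomials of degree at most four in $(\psi,p)\in W^{2,r}\times C^1$. Steps 1--4 used only an upper bound on $\|p\|_{C^1}$, and now $\Omega=\emptyset$. So these polynomials are bounded on bounded sets, uniformly in $t$. By polarization they are uniformly Lipschitz on bounded sets.

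For smooth $(\psi,p)$, the first three tend to zero by Step 5. The last two converge, by Taylor expansion in the coordinates of Step 5. Indeed, the terms of first order in $\e$ are odd in $\bv$, and $K_\e$ converges boundedly for almost every $\bv$, because the profile of $\eta$ is differentiable almost everywhere. By density, the same conclusions hold for all $(\psi,p)\in W^{2,r}\times C^1$. Taking $\psi=\phi$ gives $b_q(t)=o(\sqrt t)$ and the existence of the limit $\mathsf A$. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg.
Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I.
{\em Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem{AV} S.~Armstrong and R.~Venkatraman.
Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds.
{\em arXiv:2312.08149}.

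\bibitem{AL} M.~Avellaneda and F.-H. Lin.
$L^p$ bounds on singular integrals in homogenization.
{\em Comm. Pure Appl. Math.}, 44:897--910, 1991.

\bibitem{BP} E.~Bae and W.~Polonik.
First-order asymptotic expansions for spectral convergence of normalized graph Laplacians constructed from samples on manifolds.
{\em arXiv:2611.13623}.

\bibitem{BN03} M.~Belkin and P.~Niyogi.
Laplacian eigenmaps for dimensionality reduction and data representation.
{\em Neural Computation}, 15(6):1373--1396, 2003.

\bibitem{BN07} M.~Belkin and P.~Niyogi.
Convergence of Laplacian eigenmaps.
In {\em Advances in Neural Information Processing Systems 19}, pages 129--136, 2007.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
{\em Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{BIK} D.~Burago, S.~Ivanov, and Y.~Kurylev.
A graph discretization of the Laplace--Beltrami operator.
{\em J. Spectr. Theory}, 4:675--714, 2014.

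\bibitem{CG} J.~Calder and N.~Garc\'ia Trillos.
Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs.
{\em arXiv:1910.13476}.

\bibitem{CGL} J.~Calder, N.~Garc\'ia Trillos, and M.~Lewicka.
Lipschitz regularity of graph Laplacians on random data clouds.
{\em arXiv:2007.06679}.

\bibitem{CD} Y.~Chaubet and V.~Divol.
Minimax spectral estimation of weighted Laplace operators.
Preprint, 2025.

\bibitem{CW} X.~Cheng and N.~Wu.
Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation.
{\em arXiv:2101.09875}.

\bibitem{Divol} V.~Divol.
Spectral stability of empirical metric-measure Laplacians.
{\em arXiv:2608.23150}.

\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein, and D.~Slep\v{c}ev.
Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator.
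{\em Found. Comput. Math.}, 20(4):827--887, 2020.

\bibitem{GLV} N.~Garc\'ia Trillos, C.~Li, and R.~Venkatraman.
Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds.
{\em arXiv:2506.00171}.

\bibitem{Kato} T.~Kato.
{\em Perturbation Theory for Linear Operators}.
Springer, second edition, 1976.

\bibitem{LGLS} C.~Li, N.~Garc\'ia Trillos, H.~Li, and L.~Suchan.
Central limit theorems for the eigenvalues of graph Laplacians on data clouds.
{\em arXiv:2507.18803}.

\bibitem{LSS} Z.~Li, Z.~Shi, and J.~Sun.
Point integral method for solving Poisson-type equations on manifolds from point clouds with convergence guarantees.
{\em arXiv:1409.2623}.

\bibitem{PH} J.~W. Peoples and J.~Harlim.
Spectral convergence of symmetrized graph Laplacian on manifolds with boundary.
{\em arXiv:2110.06988}.

\bibitem{Shi} Z.~Shi.
Convergence of Laplacian spectra from random samples.
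arXiv preprint, July 2015.

\bibitem{TS} W.~Tao and Z.~Shi.
Convergence of Laplacian spectra from random samples.
{\em J. Comput. Math.}, 38, 2020.

\end{thebibliography}

\end{document}
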